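# Involutions in affine Weyl groups: (−q)-analogues for every twist and for the whole lowest two-sided cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Yun computed the Lusztig–Vogan polynomials $P^\sigma_{y,w}$ of an affine Weyl group for one family of diagram involutions, when $w$ is longest in a spherical double coset. We compute $P^\sigma_{y,w}$ for every diagram involution, every $y$, and every $w$ in the lowest two-sided cell. These $w$ have density one among the twisted involutions. We also construct an action of a character ring on the whole involution module. In the spherical case the proof uses no geometry, which answers a question of X. Zhu.

## 1. Introduction

Let $\diamond$ be an involutive automorphism of an irreducible affine Coxeter system $(W,S)$. The identity is allowed. Lusztig and Vogan [LV], [L12] attach a polynomial $P^\sigma_{y,w}(q)$ to each pair of $\diamond$-twisted involutions.

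**Previous results.** Lusztig and Yun [LY, Theorems 1.3 and 6.3] proved
$$P^\sigma_{y,w}(q)=P_{y,w}(-q)\tag{1}$$
under two hypotheses.

1. The involution $\diamond$ acts on translations by an element of $-W_0$, where $W_0$ is the finite Weyl group.
2. The elements $y,w$ are longest in their $(W_0,W_0^\diamond)$-double cosets.

The first hypothesis excludes, for instance, ordinary involutions in types $\tilde A_n$ ($n\ge2$), $\tilde D_{2n+1}$ and $\tilde E_6$. The second restricts $w$ to a set of density $1/|W_0|$. To my knowledge, (1) is the best previous result on this problem.

The proof in [LY] uses the geometric Satake equivalence. Zhu used (1) to establish that equivalence in mixed characteristic, and asked for a direct proof of (1) [Zh, §0.2].

**New results.**

- Theorem A removes the first hypothesis. Its proof gives a direct proof of (1), and shows that (1) holds exactly for the involutions treated in [LY].
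- Theorem B replaces the second hypothesis by the condition that $w$ lie in the lowest two-sided cell, with $y$ arbitrary.
- Theorem C shows that the spherical formula describes the effect, on a single vector, of a ring of operators defined on the whole involution module.

No closed formula is claimed for $w$ outside the lowest cell.

**Sources of the method.** The spherical argument is modelled on the algebraic theory of the spherical Hecke algebra [L83], [Ka], [NR], [Kn]. The twisted partition function below is that of [CCH]; see also [Ha]. Hall–Littlewood functions with parameter $-q^{-1}$ occur in Hironaka's work on hermitian forms [Hi], and straightening relations are used in that setting in [CZ]. Theorem B uses Xi's factorization theorem [Xi], [Bl], together with a degree comparison in the spirit of [L14, 1.1].

## 2. Setting and statements

### 2.1. Involutions

Let $\Phi$ be an irreducible reduced root system, with simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$ ($i\in J$). Write $Q\subset X$ for the root and weight lattices, $X^+$ for the dominant weights, and $\rho=\sum\omega_i$. Let $w_0$ be the longest element of $W_0$, and let $N=\ell(w_0)$. Put $\operatorname{ht}\nu=\langle\nu,\rho^\vee\rangle\in\frac12\mathbb Z$. For weights, $\lambda\le\mu$ means $\mu-\lambda\in\sum\mathbb R_{\ge0}\alpha_i$.

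Consider the groups
$$W=Q\rtimes W_0\ \subset\ W^e=X\rtimes W_0\ \subset\ X\rtimes\operatorname{Aut}\Phi ,$$
and write $\tau_\nu$ for translation by $\nu$. The set $S$ and the length function are defined by the alcove
$$\mathfrak a=\{p:-1<\langle p,\alpha^\vee\rangle<0\text{ for all }\alpha>0\}.$$
For $\lambda\in X^+$, the longest element of $W_0\tau_\lambda W_0$ is $d_\lambda=\tau_\lambda w_0$.

The length-zero elements of $X\rtimes\operatorname{Aut}\Phi$ form the group $\operatorname{Aut}(W,S)$. So $\diamond$ is conjugation by a length-zero element $\delta$ with $\delta^2=1$. The map $w\mapsto w\delta$ identifies the $\diamond$-twisted involutions with the elements of square $1$ in $W\delta$.

There is a unique diagram automorphism $\theta$ of $\Phi$ with $\delta\in W^e(-\theta)$, and $\theta^2=1$. **The involutions treated in [LY] are those with $\theta=1$.** We fix an arbitrary $\theta$ with $\theta^2=1$ and treat all the corresponding $\delta$ together. Put
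$$\mathcal I=\{w\in W^e(-\theta):w^2=1\},\qquad Y=X^\theta,\qquad Y^+=Y\cap X^+ .$$
For $\nu\in X$ put
$$n_\nu=\tau_\nu\cdot(-\theta),\qquad \tilde\nu=\nu+\theta\nu .$$

The element $\kappa=-w_0\theta$ has length zero. We have $n_\lambda=d_\lambda\kappa$ and $n_\nu^{-1}=n_{\theta\nu}$. Hence for $y\in\mathcal I$, the longest element of $W_0yW_0$ is $n_{\mu(y)}$ for a unique $\mu(y)\in Y^+$.

For $w\in\mathcal I$ and $s\in S$, put $s\bullet w=sw$ if $sw=ws$, and $s\bullet w=sws$ otherwise. In the second case the length changes by $2$. An element of $\mathcal I$ shortened by every $s_i$ is longest in its double coset. So every $y\in\mathcal I$ admits a chain
$$y=y_0<y_1<\dots<y_r=n_{\mu(y)},\qquad y_j=s_{i_j}\bullet y_{j-1},\quad i_j\in J,\quad r\le 2N.\tag{2}$$

### 2.2. The involution module

Let $\mathcal A=\mathbb Z[v^{\pm1}]$ and $q=v^2$. Let $H\subset\hat H$ be the Hecke algebras over $\mathcal A$ of $W^e\subset\langle W^e,\kappa\rangle$, normalized by $(T_s-q)(T_s+q^{-1})=0$. Write $T_i=T_{s_i}$. The bar involution is given by $\bar v=v^{-1}$ and $\overline{T_x}=T_{x^{-1}}^{-1}$.

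The Kazhdan–Lusztig basis is $C_w=\sum_yq^{\ell(y)-\ell(w)}P_{y,w}(q^2)T_y$. Put $C=C_{w_0}$, so that $T_iC=CT_i=qC$.

The free module $M=\bigoplus_{w\in\mathcal I}\mathcal Aa_w$ is an $\hat H$-module. Length-zero elements act by conjugating the index, and
$$T_sa_w=\begin{cases}
a_w+(v+v^{-1})a_{sw}&\text{if }sw=ws>w,\\
(q-1-q^{-1})a_w+(v-v^{-1})a_{sw}&\text{if }sw=ws<w,\\
a_{sws}&\text{if }sw\ne ws,\ sw>w,\\
(q-q^{-1})a_w+a_{sws}&\text{if }sw\ne ws,\ sw<w.
\end{cases}\tag{3}$$
It has a bar involution satisfying
$$\overline{hm}=\bar h\,\bar m,\qquad \overline{a_w}=(-1)^{\ell(w)}T_w^{-1}a_w .\tag{4}$$
Let $M_{<0}=\sum_yv^{-1}\mathbb Z[v^{-1}]a_y$. There is a unique bar-invariant element $A_w\in a_w+M_{<0}$, and
$$A_w=\sum_{y\le w}v^{\ell(y)-\ell(w)}P^\sigma_{y,w}(q)\,a_y .$$
These facts are [L12, Theorems 0.1, 0.2, 0.4], in the normalization of [L12, 4.1], summed over the cosets $W\delta$. Their proofs are elementary. We set $P^\sigma_{y,w}=0$ if $y\not\le w$.

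Let $\Theta:\mathcal A[X]\to H$, $e^\nu\mapsto\Theta_\nu$, be Bernstein's homomorphism. It is determined by $\Theta_\nu=T_{\tau_\nu}$ for $\nu\in X^+$.

### 2.3. Twisted $t$-analogues of weight multiplicities

Let $o\subset J$ be a $\theta$-orbit. Let $W_o=\langle s_i:i\in o\rangle$, with longest element $s_o$. Define $\beta=\beta_o$ and $D_\beta$ as follows.

| Type | Orbit $o$ | $\beta$ | $D_\beta$ |
|---|---|---|---|
| I | $\{i\}$ | $\alpha_i$ | $1-te^{-\beta}$ |
| II | $\{i,j\}$, not adjacent | $\alpha_i+\alpha_j$ | $1-t^2e^{-\beta}$ |
| III | $\{i,j\}$, adjacent | $2(\alpha_i+\alpha_j)$ | $(1-t^2e^{-\beta/2})(1+te^{-\beta/2})$ |

For $\nu\in Y$ and $i\in o$ we have $s_o\nu=\nu-\langle\nu,\alpha_i^\vee\rangle\beta_o$. By the usual folding construction, the $\beta_o$ are the simple roots of a reduced root system $\Sigma$. Its Weyl group is the centralizer $W_\theta$ of $\theta$ in $W_0$, its weight lattice is $Y$, and its half-sum of positive roots is $\rho$.

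Simple roots of different types have different lengths. So the type, and hence $D_\beta$, extends to all $\beta\in\Sigma$ by $W_\theta$-invariance. Put
$$\Delta=\prod_{\beta\in\Sigma^+}(1-e^{-\beta}),\qquad D=\prod_{\beta\in\Sigma^+}D_\beta,\qquad \frac1D=\sum_\nu\mathcal P(\nu;t)e^{-\nu}.$$

For $\lambda\in Y^+$ let $\chi_\lambda$ be the Weyl character of $\Sigma$. We write $[e^\eta]$ and $[a_y]$ for extraction of coefficients. For **any** $\eta\in Y$ put
$$K_{\lambda\eta}(t)=[e^\eta]\frac{\chi_\lambda\Delta}{D}=\sum_{g\in W_\theta}\det(g|_Y)\,\mathcal P\big(g(\lambda+\rho)-\eta-\rho;\,t\big)\in\mathbb Z[t],$$
$$k_{\lambda\eta}=(-1)^{\operatorname{ht}(\lambda-\eta)}K_{\lambda\eta}(-q^{-1}).$$
If $\lambda-\eta\notin Q$, then $K_{\lambda\eta}=0$ and we put $k_{\lambda\eta}=0$.

At $t=1$ we have $D=\Delta$. By Jantzen's twining character formula (see [Ha]), $K_{\lambda\eta}(1)$ is therefore the trace of $\theta$ on the $\eta$-weight space of the irreducible module $V_\lambda$ for $\Phi$. We do not use this interpretation.

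For $\theta=1$ and dominant $\mu$, the polynomial $K_{\lambda\mu}$ is Lusztig's $q$-analogue of weight multiplicity. In that case the Kato–Lusztig formula [Ka], proved algebraically in [NR], reads
$$P_{d_\mu,d_\lambda}(q)=q^{\operatorname{ht}(\lambda-\mu)}K_{\lambda\mu}(q^{-1}).\tag{5}$$

### 2.4. Results

**Theorem A.** *For every $\theta$, every $\lambda\in Y^+$, and every $y\in\mathcal I\cap Wn_\lambda$, with $\mu=\mu(y)$,*
$$P^\sigma_{y,n_\lambda}(q)=(-q)^{\operatorname{ht}(\lambda-\mu)}K_{\lambda\mu}(-q^{-1}).$$

**Corollary.** *For a given $\diamond$, identity (1) holds for all pairs of twisted involutions that are longest in their double cosets if and only if $\theta=1$.*

For example, take ordinary involutions in type $\tilde A_2$. Then $Y=\mathbb Z\rho$ and $\Sigma^+=\{2\rho\}$. For $0\le m\le l$, Theorem A gives $P^\sigma_{n_{m\rho},n_{l\rho}}=1+q+\dots+q^{l-m}$.

The lowest two-sided cell $\mathbf c$ of $W^e$ consists of the products $xw_0x'$ in which the lengths add. Let
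$$\mathcal B=\{x\in W^e: -1<\langle p,\alpha_i^\vee\rangle<0\text{ for all }p\in x^{-1}\mathfrak a,\ i\in J\}.$$
This set has $|W_0|$ elements. We recall in §7 that the twisted involutions in the lowest cell form the set
$$\mathcal I_0=\mathcal I\cap\mathbf c\kappa=\{xn_\lambda x^{-1}:x\in\mathcal B,\ \lambda\in Y^+\}.$$
For $x\in\mathcal B$ put
$$E_x=\sum_{x'}q^{\ell(x')-\ell(x)}P_{x'w_0,xw_0}(q^2)T_{x'},$$
where $x'$ runs over the elements shortest in $x'W_0$. Thus $E_xC=C_{xw_0}$.

For $y\in\mathcal I$, choose a chain (2) and put $L_y=L_r\cdots L_1$, where
$$L_j=\begin{cases}(T_{i_j}^{-1}+1)/(v+v^{-1})&\text{if }s_{i_j}\text{ commutes with }y_j,\\ T_{i_j}^{-1}&\text{otherwise.}\end{cases}$$
The elements $\overline{\Theta_\nu}\,C$ form a basis of $HC$, so there is a finite expansion
$$L_yE_xC=\sum_{\nu\in X}c^{x,y}_\nu\,\overline{\Theta_\nu}\,C,\qquad c_\nu^{x,y}\in\mathbb Q(v).$$
Since $\mathcal B$ is finite and $r\le2N$, only finitely many such expansions occur for a given $\Phi$.

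**Theorem B.** *Let $w=xn_\lambda x^{-1}$ with $x\in\mathcal B$ and $\lambda\in Y^+$. Then $A_w=E_xA_{n_\lambda}$, and for every $y\in\mathcal I$,*
$$P^\sigma_{y,w}(q)=v^{\ell(w)-\ell(y)}\sum_{\nu\in X}c_\nu^{x,y}\,k_{\lambda,\ \mu(y)-\tilde\nu}.$$
*For each $\delta$, the proportion of elements of $\mathcal I\cap W\delta$ of length at most $L$ that lie in $\mathcal I_0$ tends to $1$ as $L\to\infty$. The proportion of the elements $n_\lambda$, $\lambda\in Y^+$, tends to $1/|W_0|$.*

Finally, put $R=\mathcal A[Y]^{W_\theta}$ and $\varepsilon(\nu)=(-1)^{\lfloor\operatorname{ht}\nu\rfloor}$. Define a $W_\theta$-equivariant $\mathcal A$-algebra homomorphism
$$\psi:\mathcal A[X]\to\mathcal A[Y],\qquad \psi(e^\nu)=(-1)^{2\operatorname{ht}\nu}e^{\tilde\nu}.$$
For $\theta=1$, this is the second Adams operation up to signs.

**Theorem C.** *The $\mathcal A$-module structure of $M$ extends uniquely to an $R$-module structure $\star$ that commutes with $H$ and satisfies $\chi_\lambda\star A_{n_0}=\varepsilon(\lambda)A_{n_\lambda}$ for all $\lambda\in Y^+$. Moreover:*

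1. *Each operator $\chi_\lambda\star$ commutes with the bar involution.*
2. *For $z\in\mathcal A[X]^{W_0}$, the central element $\Theta(z)$ acts on $M$ as $\psi(z)\star$.*
3. *For $x\in\mathcal B$ we have $\chi_\lambda\star A_{xn_0x^{-1}}=\varepsilon(\lambda)A_{xn_\lambda x^{-1}}$.*
4. *The $R$-module $M$ is finitely generated and torsion-free, of rank $|W_0|$.*

## 3. Preliminaries

We use three standard facts about Bernstein's elements. See [L89, §3] for the first two and [Gö] for the third. Passing between the two usual choices of base alcove amounts to applying $T_x\mapsto T_{x^{-1}}$, which preserves these facts.

- **(B1)** If $\langle\nu,\alpha_i^\vee\rangle=1$, then $T_i\Theta_{s_i\nu}T_i=\Theta_\nu$. If $z\in\mathcal A[X]$ is $s_i$-invariant, then $\Theta(z)$ commutes with $T_i$.
- **(B2)** Both $\{T_g\Theta_\nu\}$ and $\{\Theta_\nu T_g\}$, with $g\in W_0$ and $\nu\in X$, are bases of $H$. If $z$ is $W_0$-invariant, then $\Theta(z)$ is central in $H$.
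- **(B3)** The difference $\Theta_\nu-T_{\tau_\nu}$ is a combination of the $T_x$ with $\ell(x)<\ell(\tau_\nu)$.

From (3) we obtain
$$(T_s^{-1}+1)a_w=(v-v^{-1})a_{sw}\qquad\text{if }sw=ws<w.\tag{6}$$
Induction on $\ell(x)$ also gives the following rule.

- **(L)** If $\ell(xwx^{-1})=\ell(w)+2\ell(x)$, then $T_xa_w=a_{xwx^{-1}}$. Otherwise $T_xa_w$ involves only $a_y$ with $\ell(y)<\ell(w)+2\ell(x)$.

Counting hyperplanes and multiplying out give
$$\ell(n_\nu)=\sum_{\alpha>0}|\langle\nu,\alpha^\vee\rangle+1|,\qquad \tau_\xi n_\nu\tau_{-\xi}=n_{\nu+\tilde\xi}.\tag{7}$$
For $\xi\in X^+$ we have $\ell(\tau_\xi)=2\operatorname{ht}\xi$.

Let $M^{\rm sph}=\{m\in M:T_im=qm\text{ for all }i\in J\}$. By (3), $T_sm=qm$ holds exactly when $v^{-\ell(y)}[a_y]m$ is unchanged under $y\mapsto s\bullet y$. By (2), $M^{\rm sph}$ therefore has the basis
$$m_\mu=\sum_{y\in\mathcal I,\ \mu(y)=\mu}v^{\ell(y)-\ell(n_\mu)}a_y\qquad(\mu\in Y^+).$$

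The element $Ca_{n_\mu}$ lies in $M^{\rm sph}$ and is supported on one double coset. So $Ca_{n_\mu}=u_\mu m_\mu$ for some $u_\mu\in\mathcal A$. We have
$$u_\mu=q^N\qquad\text{if $\mu$ is strictly dominant.}\tag{8}$$
Indeed, in that case $\ell(n_{w_0\mu})=\ell(n_\mu)-2N$. By (L), $a_{n_\mu}=T_{w_0}a_{n_{w_0\mu}}$ and $[a_{n_\mu}]Ca_{n_{w_0\mu}}=1$. Now use $CT_{w_0}=q^NC$.

For $w\in\mathcal I$, let $\phi(w)$ be the dimension of the $(-1)$-eigenspace of the linear part of $w$; compare [L12, 4.5]. This function is conjugation invariant, and
$$\phi(sw)=\phi(w)+1\qquad\text{if }sw=ws>w.\tag{9}$$
Indeed, such a $w$ preserves the wall of $s$ and each of its two sides, so its linear part fixes the normal vector.

## 4. Hall–Littlewood functions

This section is classical in substance; the argument is Macdonald's orthogonality argument. Put
$$\operatorname{Sym}(f)=\sum_{g\in W_\theta}g(fD/\Delta).$$

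Take $t$ real with $|t|<1$. We integrate over the compact torus $\operatorname{Hom}(Y,S^1)$, of total mass $1$, and write $\dagger$ for complex conjugation. The series for $1/D$ converges absolutely there, and $|\Delta/D|^2$ is $W_\theta$-invariant. So for any $W_\theta$-invariant Laurent polynomial $F$ and any $\eta\in Y$,
$$[e^\eta]\frac{F\Delta}{D}=\int F\,\Big(\frac{e^\eta D}{\Delta}\Big)^{\dagger}\Big|\frac\Delta D\Big|^2=\frac1{|W_\theta|}\int F\,\operatorname{Sym}(e^\eta)^\dagger\,\Big|\frac\Delta D\Big|^2.\tag{10}$$

**Lemma 1.** *For $\mu\in Y^+$ we have*
$$\operatorname{Sym}(e^\mu)\in\pi_\mu\chi_\mu+\sum_{\lambda<\mu}\mathbb Z[t]\chi_\lambda$$
*with $0\ne\pi_\mu\in\mathbb Z[t]$. If $\mu$ is far from the walls, then $\pi_\mu=1$. The elements $F_\mu=\operatorname{Sym}(e^\mu)/\pi_\mu$ form a basis of $\mathbb Q(t)[Y]^{W_\theta}$, and*
$$\chi_\lambda=\sum_{\mu\in Y^+}K_{\lambda\mu}(t)F_\mu .$$
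*Moreover $K_{\lambda\lambda}=1$, and $K_{\lambda\mu}\in t\mathbb Z[t]$ for dominant $\mu\neq\lambda$.*

*Proof.* We have
$$\operatorname{Sym}(e^\mu)=\frac{1}{e^\rho\Delta}\sum_g\det(g|_Y)\,g(e^{\mu+\rho}D).$$
Each exponent $\xi$ of $e^\rho D$ has the form $\sum_{\beta\in\Sigma^+}x_\beta\beta$ with $|x_\beta|\le\frac12$. Hence $g\xi\le\rho$ and $g(\mu+\xi)\le\mu+\rho$ for all $g\in W_\theta$. Weyl's character formula now gives the triangularity.

At $t=0$ we have $\operatorname{Sym}(e^\mu)=\chi_\mu$, so $\pi_\mu(0)=1$. If $\mu$ is far from the walls, every $\mu+\xi$ is strictly dominant, so $\pi_\mu=[e^0]D=1$.

By triangularity, $[e^\mu](F_\lambda\Delta/D)$ vanishes unless $\mu\le\lambda$, and it equals $1$ for $\mu=\lambda$. By (10), the real number $[e^\mu](\operatorname{Sym}(e^\lambda)\Delta/D)$ is symmetric in $\lambda,\mu$. Therefore $[e^\mu](F_\lambda\Delta/D)=\delta_{\lambda\mu}$ for $\lambda,\mu\in Y^+$. This gives the expansion of $\chi_\lambda$. The last assertion follows from triangularity and the specialization $t=0$. ∎

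**From now on, $t=-q^{-1}$.**

## 5. Bernstein elements in the involution module

Call $\nu\in Y$ *almost dominant* if $\langle\nu,\alpha^\vee\rangle\ge-1$ for all $\alpha>0$. In that case $\ell(n_\nu)=N+2\operatorname{ht}\nu$. So (7) and (L) give $\Theta_\xi a_{n_\nu}=a_{n_{\nu+\tilde\xi}}$ for all $\xi\in X^+$.

For arbitrary $\nu\in Y$ we may therefore define
$$b_\nu=\Theta_{-\xi}\,a_{n_{\nu+\tilde\xi}},$$
where $\xi\in X^+$ is any weight such that $\nu+\tilde\xi$ is dominant. The result does not depend on $\xi$. We have $b_\nu=a_{n_\nu}$ for almost dominant $\nu$, and $\Theta_\xi b_\nu=b_{\nu+\tilde\xi}$ for all $\xi\in X$ and $\nu\in Y$.

Define an $\mathcal A$-linear map $b:\mathcal A[Y]\to M$ by $b(e^\nu)=\varepsilon(\nu)b_\nu$. Then
$$\Theta(z)\,b(f)=b(\psi(z)f)\qquad(z\in\mathcal A[X],\ f\in\mathcal A[Y]).\tag{11}$$

**Lemma 2.** *For all $\nu\in Y$, we have $\overline{b(e^\nu)}=(-1)^N\,T_{w_0}^{-1}\,b(e^{w_0\nu})$.*

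*Proof.* Choose $\xi\in X^+$ such that $\lambda=\nu+\tilde\xi$ is dominant. In the identities $n_\lambda=\tau_\lambda n_0$ and $n_0\tau_{-\xi}=\tau_{\theta\xi}n_0$ the lengths add. Hence
$$T_{n_\lambda}=\Theta_\lambda T_{n_0},\qquad \overline{\Theta_{-\xi}}=T_{\tau_{-\xi}}=T_{n_0}^{-1}\Theta_{\theta\xi}T_{n_0}.$$
By (4),
$$\overline{b_\nu}=(-1)^{N+2\operatorname{ht}\lambda}\,T_{n_0}^{-1}\Theta_{\theta\xi}\Theta_{-\lambda}b_\lambda=(-1)^{N+2\operatorname{ht}\nu}\,T_{n_0}^{-1}b_{-\nu}.$$
Now $T_{n_0}^{-1}=T_{w_0}^{-1}T_\kappa$ and $T_\kappa b_{-\nu}=b_{-\kappa\nu}=b_{w_0\nu}$. Finally $\operatorname{ht}(w_0\nu)=-\operatorname{ht}\nu$, so $\varepsilon(w_0\nu)=(-1)^{2\operatorname{ht}\nu}\varepsilon(\nu)$. ∎

The next lemma is the main computation. It says that the $b(e^\nu)$ obey the same straightening rules as the functions $\operatorname{Sym}(e^\nu)$. Let
$$\mathcal N=\Big\{f\in\mathcal A[Y]:\ \operatorname{Sym}(f)=0\ \text{ and }\ b(f)\in\sum_{i\in J}(T_i-q)M\Big\}.$$

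**Lemma 3.** *We have $\mathcal A[Y]=\mathcal N+\sum_{\mu\in Y^+}\mathcal Ae^\mu$.*

*Proof.* Fix an orbit $o$ and an index $i\in o$, and put $\beta=\beta_o$. Write $\equiv$ for congruence in $M$ modulo $\sum_{j\in o}(T_j-q)M$. Thus $T_j^{\pm1}m\equiv q^{\pm1}m$ for $j\in o$ and $m\in M$. Let $\mathcal N_o$ be the set of $f\in\mathcal A[Y]$ satisfying two conditions:

- (a) $fD_\beta/(1-e^{-\beta})$ changes sign under $s_o$;
- (b) $b(f)\equiv0$.

Since $s_o$ permutes $\Sigma^+\setminus\{\beta\}$, we have $\mathcal N_o\subset\mathcal N$. By (B1) and (11), $\mathcal N_o$ is stable under multiplication by $\psi(z)$ for every $z\in\mathcal A[X]^{W_o}$.

**Claim.** If $\nu\in Y$ and $l=\langle\nu,\alpha_i^\vee\rangle>0$, then $\mathcal N_o$ contains an element $f_\nu$ that is supported on the segment $[s_o\nu,\nu]$ and has coefficient $1$ at $s_o\nu$.

The claim implies the lemma. It lets us replace a non-dominant monomial $e^\eta$, modulo $\mathcal N$, by monomials of greater height whose exponents lie in the convex hull of $W_\theta\eta$. This process terminates.

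To prove the claim, let $z=\sum_{\xi\in W_o\omega_i}e^\xi$. In each of the three types, $\psi(z)$ is supported on $[s_o\tilde\omega_i,\tilde\omega_i]$ and has coefficient $\pm1$ at $s_o\tilde\omega_i$. Given $f_\nu$, we may thus take $f_{\nu+\tilde\omega_i}=\pm\psi(z)f_\nu$. This raises $l$ by $2$ in type I, and by $1$ in types II and III.

It remains to treat $l=1$ in all types, and $l=2$ in type I. We take
$$f_\nu=e^{\nu-\beta}s_o(D_\beta)\quad(l=1),\qquad f_\nu=(e^{\nu-2\beta}+e^{\nu-\beta})\,s_o(D_\beta)\quad(l=2).$$
Condition (a) holds because $\nu-l\beta/2$ and $D_\beta\, s_o(D_\beta)$ are fixed by $s_o$.

For (b), we may multiply by a unit $\psi(e^\xi)$ with $\xi$ a large multiple of $\sum_{j\notin o}\omega_j$. So we may assume that $\nu$ is dominant.

*Types I and II, $l=1$.* Here $f_\nu=e^{\nu-\beta}-t^{|o|}e^\nu$. The weight $\nu-\beta=s_o\nu$ is almost dominant, and $\operatorname{ht}\beta=|o|=\ell(s_o)$. By (L),
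$$b_\nu=T_{s_o}b_{\nu-\beta}\equiv q^{|o|}b_{\nu-\beta}.$$
Hence $b(f_\nu)=\pm(b_{\nu-\beta}-q^{-|o|}b_\nu)\equiv0$.

*Type I, $l=2$.* Write $s=s_i$, $\omega=\omega_i$ and $\eta=\nu-2\omega$. The weights $\eta$ and $\nu-\beta$ are dominant and fixed by $s$. So $s$ commutes with $n_\eta$ and $n_{\nu-\beta}$, and shortens both.

The element $x=s\tau_\omega$ has length $2\operatorname{ht}\omega-1$. It conjugates $sn_\eta$ to $sn_{\nu-\beta}$, and these two lengths differ by $2\ell(x)$. Hence $T_xa_{sn_\eta}=a_{sn_{\nu-\beta}}$. Multiplying by $v-v^{-1}$ and using (6) gives
$$T_x(T_s^{-1}+1)b_\eta=(T_s^{-1}+1)b_{\nu-\beta}.$$
By (B1), $T_x=T_s^{-1}\Theta_\omega=\Theta_{s\omega}T_s$. So the left side equals $b_{\nu-2\beta}+T_s^{-1}b_\nu$, and
$$b_{\nu-2\beta}-(1+q^{-1})b_{\nu-\beta}+q^{-1}b_\nu\equiv0 .$$
Since $f_\nu=e^{\nu-2\beta}+(1-t)e^{\nu-\beta}-te^\nu$ and $\operatorname{ht}\beta=1$, this is (b).

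*Type III, $l=1$.* Write $o=\{1,2\}$, $\gamma=\alpha_1+\alpha_2$, $\omega=\omega_1$ and $\eta=\nu-\tilde\omega$. The weight $\eta$ is dominant and fixed by $W_o$. Hence $n_\eta s_1=s_2n_\eta$, and $\ell(gn_\eta)=\ell(n_\eta)-\ell(g)$ for $g\in W_o$.

It follows that $T_1^{-1}b_\eta=a_{s_1s_2n_\eta}$, and that $s_2$ commutes with $s_1s_2n_\eta$. By (6) and symmetry,
$$(T_2^{-1}+1)T_1^{-1}b_\eta=(v-v^{-1})a_{s_on_\eta}=(T_1^{-1}+1)T_2^{-1}b_\eta .$$
Apply $\Theta_\omega$ to the two outer expressions. By (B1),
$$\Theta_\omega T_1^{-1}=T_1\Theta_{\omega-\alpha_1},\qquad \Theta_\omega T_2^{-1}=T_2^{-1}\Theta_\omega,\qquad \Theta_{\omega-\alpha_1}T_2^{-1}=T_2\Theta_{\omega-\gamma}.$$
We obtain $(T_2^{-1}+1)T_1b_{\nu-\gamma}=T_1T_2b_{\nu-2\gamma}+T_2^{-1}b_\nu$, and so
$$b_{\nu-2\gamma}-(q^{-1}+q^{-2})b_{\nu-\gamma}+q^{-3}b_\nu\equiv0 .$$
Since $f_\nu=e^{\nu-2\gamma}+(t-t^2)e^{\nu-\gamma}-t^3e^\nu$ and $\operatorname{ht}\gamma=2$, this is (b). ∎

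## 6. Proof of Theorem A

Define a linear isomorphism
$$\Psi:\mathbb Q(v)\otimes_{\mathcal A}R\to\mathbb Q(v)\otimes_{\mathcal A}M^{\rm sph},\qquad \Psi(F_\mu)=\varepsilon(\mu)m_\mu .$$

**Proposition 4 (Macdonald formula for $M$).** *For $f\in\mathcal A[Y]$, $z\in\mathcal A[X]^{W_0}$ and $F\in R$,*
$$C\,b(f)=q^N\,\Psi(\operatorname{Sym}f),\qquad \Theta(z)\Psi(F)=\Psi(\psi(z)F).\tag{12}$$

*Proof.* Put $r_\mu=u_\mu/(q^N\pi_\mu)$, and define a linear map $\Psi'$ by $\Psi'(F_\mu)=r_\mu\varepsilon(\mu)m_\mu$.

The first identity, with $\Psi'$ in place of $\Psi$, holds for dominant monomials by construction. Both of its sides vanish on $\mathcal N$. By Lemma 3 it holds for all $f$. The second identity for $\Psi'$ then follows from (11), since $\Theta(z)$ is central and $\operatorname{Sym}$ is $R$-linear.

It remains to show that $r_\mu=1$. By (8) and Lemma 1, this holds when $\mu$ is far from the walls. For general $\mu$, choose $\xi\in X^+$ far from the walls and put $z=\sum_{\xi'\in W_0\xi}e^{\xi'}$. Note that $\tilde\xi'<\tilde\xi$ whenever $\xi'\ne\xi$. We compare the coefficients of $a_{n_{\mu+\tilde\xi}}$ in
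$$\Theta(z)\Psi'(F_\mu)=\Psi'(\psi(z)F_\mu).$$

On the right, $\psi(z)F_\mu$ equals $(-1)^{2\operatorname{ht}\xi}F_{\mu+\tilde\xi}$ plus lower terms, and $r_{\mu+\tilde\xi}=1$. The coefficient is therefore $\varepsilon(\mu)$.

On the left, we have $\ell(n_{\mu+\tilde\xi})=\ell(n_\mu)+2\ell(\tau_\xi)$. By (B3) and (L), only the terms $T_{\tau_{\xi'}}a_{n_\mu}$ can contribute. By (7), only $\xi'=\xi$ does. The coefficient is therefore $r_\mu\varepsilon(\mu)$. Hence $r_\mu=1$. ∎

*Proof of Theorem A.* By Lemma 1, the element
$$B=\varepsilon(\lambda)\Psi(\chi_\lambda)=\sum_{\mu\in Y^+}k_{\lambda\mu}m_\mu$$
lies in $a_{n_\lambda}+M_{<0}$. All its terms other than $a_{n_\lambda}$ have smaller length.

Since $\operatorname{Sym}(\chi_\lambda)=\pi_0\chi_\lambda$, Proposition 4 shows that $B$ is a nonzero scalar multiple of $Cb(\chi_\lambda)$. The character $\chi_\lambda$ has integer coefficients and is $w_0$-invariant. So Lemma 2 gives
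$$\overline{Cb(\chi_\lambda)}=(-q)^{-N}\,Cb(\chi_\lambda).$$
Hence $\bar B$ is a scalar multiple of $B$. The bar involution is unitriangular in the basis $(a_y)$, so the scalar is $1$. By the uniqueness of the canonical basis,
$$A_{n_\lambda}=\varepsilon(\lambda)\Psi(\chi_\lambda)=\sum_{\mu\in Y^+}k_{\lambda\mu}m_\mu .\tag{13}$$
Now take the coefficient of $a_y$ and use $\ell(n_\lambda)-\ell(n_\mu)=2\operatorname{ht}(\lambda-\mu)$. ∎

*Proof of the Corollary.* We have $P_{n_\mu,n_\lambda}=P_{d_\mu,d_\lambda}$. For $\theta=1$, identity (1) follows from Theorem A and (5).

Suppose that $\theta\ne1$, so that $\theta$ has $r<|J|$ orbits on $J$. Choose $\lambda\in Y^+$ far from the walls with $n_\lambda\in W\delta$. Put $\eta=\sum_{i\in J}\alpha_i$ and $\mu=\lambda-\eta$. Only $g=1$ contributes to the alternating sum defining $K_{\lambda\mu}$, both for $\theta$ and for the identity automorphism.

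By (5), $P_{n_\mu,n_\lambda}(1)$ counts the partitions of $\eta$ into positive roots of $\Phi$. These correspond to subsets of the edges of the Dynkin tree, so there are $2^{|J|-1}$ of them.

By Theorem A, $P^\sigma_{n_\mu,n_\lambda}(-1)$ counts the partitions of $\eta$ into positive roots of $\Sigma$. There are none if type III occurs, and $2^{r-1}$ otherwise. So (1) fails. ∎

## 7. Proof of Theorem B

We use the nonnegativity of the coefficients of affine Kazhdan–Lusztig polynomials [KL]. We also use the following theorem of Xi [Xi], in the form given in [Bl, §3 and Corollary 4.2]. Let $\flat$ be the anti-automorphism $T_x\mapsto T_{x^{-1}}$.

> Every element of $\mathbf c$ is uniquely of the form $xd_\lambda x'^{-1}$ with $x,x'\in\mathcal B$ and $\lambda\in X^+$. In every such product the lengths add, and $C_{xd_\lambda x'^{-1}}=E_xC_{d_\lambda}E_{x'}^\flat$.

Conjugation by $\kappa$ preserves $\mathcal B$. So the same statements hold for $\mathbf c\kappa$, with $n_\lambda$ in place of $d_\lambda$. The inverse of $xn_\lambda x'^{-1}$ is $x'n_{\theta\lambda}x^{-1}$. This gives the description of $\mathcal I_0$ in §2.4.

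### 7.1. Factorization

**Lemma 5.** *For $x\in\mathcal B$ and $\mu\in Y^+$, we have $E_xm_\mu\in a_{xn_\mu x^{-1}}+M_{<0}$.*

*Proof.* Let $\dot H$ be defined like $\hat H$, but with $(\dot T_s-v)(\dot T_s+v^{-1})=0$. Let $\dot C_w$ and $\dot E_x$ be the corresponding elements. If $\dot E_x=\sum p_{x'}(v)\dot T_{x'}$, then $E_x=\sum p_{x'}(v^2)T_{x'}$.

Let $\mathcal A^+$ consist of $0$ and the Laurent polynomials with positive leading coefficient. It is closed under sums and products, and leading terms do not cancel in it. It contains $\zeta=v-v^{-1}$. So $\dot H^+=\sum\mathcal A^+\dot T_w$ is also closed under sums and products. By positivity, $p_{x'}\in\mathcal A^+$ and $\dot C_{n_\mu}\in\dot H^+$.

For $m\in M$ and $h\in\dot H^+$, write $m\preceq h$ if
$$\deg\,[a_y]m\le\deg\,[\dot T_y]h\qquad\text{for all }y\in\mathcal I.$$
Here degrees are taken in $v$, and $\deg0=-\infty$. Such relations can be added.

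In the four cases of (3), the product $\dot T_s\dot T_w\dot T_s$ equals, respectively,
$$\dot T_w+\zeta\dot T_{sw},\qquad(\zeta^2+1)\dot T_w+\zeta\dot T_{sw},\qquad\dot T_{sws},\qquad\zeta^2\dot T_w+\zeta\dot T_{sw}+\zeta\dot T_{ws}+\dot T_{sws}.$$
In each case $T_sa_w\preceq\dot T_s\dot T_w\dot T_s$. Hence $m\preceq h$ implies $T_{x'}m\preceq\dot T_{x'}h\dot T_{x'^{-1}}$ for every $x'$.

We have $m_\mu\preceq\dot C_{n_\mu}$, because $P_{y,n_\mu}=1$ for $y\in W_0n_\mu W_0$. Therefore
$$E_xm_\mu\preceq\sum_{x'}p_{x'}(v)^2\,\dot T_{x'}\dot C_{n_\mu}\dot T_{x'^{-1}}.$$
The remaining terms of $\dot E_x\dot C_{n_\mu}\dot E_x^\flat$ lie in $\dot H^+$. Adding them and applying Xi's theorem gives $E_xm_\mu\preceq\dot C_{xn_\mu x^{-1}}$.

So all coefficients of $E_xm_\mu$ have negative degree, except that of $a_{xn_\mu x^{-1}}$. That coefficient is $1$ by (L). ∎

Let $w=xn_\lambda x^{-1}$. By (13) and Lemma 5, $E_xA_{n_\lambda}\in a_w+M_{<0}$.

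We have $CA_{n_\lambda}=cA_{n_\lambda}$, where the scalar $c=\sum_{g\in W_0}q^{2\ell(g)-N}$ is nonzero and bar-invariant. So $E_xA_{n_\lambda}=c^{-1}C_{xw_0}A_{n_\lambda}$ is bar-invariant. Hence $A_w=E_xA_{n_\lambda}$.

### 7.2. The explicit formula

Define a symmetric $\mathbb Q(v)$-valued bilinear form on $M$ by declaring the $a_y$ orthogonal, with
$$(a_y,a_y)=\Big(\frac{v-v^{-1}}{v+v^{-1}}\Big)^{\phi(y)-\phi(n_0)}.$$
Thus $(m,b_\mu)=[a_{n_\mu}]m$ for $\mu\in Y^+$.

By (3) and (9), each $T_s$ is self-adjoint. Length-zero elements act by isometries. So the adjoint of $h\in H$ is $h^\flat$. In particular the adjoint of $\overline{\Theta_\nu}$ is $\Theta_{-\nu}$: this is immediate for dominant $\nu$, and follows in general by multiplicativity.

We claim that
$$(A_{n_\lambda},b_\eta)=k_{\lambda\eta}\qquad\text{for all }\eta\in Y.\tag{14}$$
Consider the two linear forms on $\mathcal A[Y]$ given by
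$$f\mapsto\varepsilon(\lambda)(A_{n_\lambda},b(f))\qquad\text{and}\qquad e^\eta\mapsto K_{\lambda\eta}(t).$$
They agree on dominant monomials by (13). The first vanishes on $\mathcal N$ because $(T_i-q)A_{n_\lambda}=0$. The second vanishes on $\mathcal N$ by (10), applied for all real $v>1$. By Lemma 3 the two forms are equal, which proves (14).

Along the chain (2), the formulas (3) give $[a_{y_j}](L_jm)=[a_{y_{j-1}}]m$ for all $m$. Put $\mu=\mu(y)$. Using $A_{n_\lambda}=c^{-1}CA_{n_\lambda}$, we get
$$[a_y]A_w=(L_yE_xA_{n_\lambda},b_\mu)=\sum_\nu c_\nu^{x,y}\,(\overline{\Theta_\nu}A_{n_\lambda},b_\mu)=\sum_\nu c_\nu^{x,y}\,(A_{n_\lambda},b_{\mu-\tilde\nu}).$$
By (14), this is the formula of Theorem B.

### 7.3. Density

Suppose that $\mu-2\rho\in Y^+$. Each element of $W_0n_\mu W_0$ is uniquely of the form $gn_\mu g'^{-1}$ with $g,g'\in W_0$. It is an involution exactly when $g=g'$. Moreover
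$$gn_\mu g^{-1}=(g\tau_\rho)\,n_{\mu-2\rho}\,(g\tau_\rho)^{-1},\qquad\ell(g\tau_\rho)=\ell(\tau_\rho)-\ell(g).$$
The lengths of the three factors sum to $\ell(n_\mu)-2\ell(g)\le\ell(gn_\mu g^{-1})$, so they add. Thus this double coset contains exactly $|W_0|$ involutions, and all of them lie in $\mathcal I_0$.

The double cosets meeting $\mathcal I\cap W\delta$ are indexed by the dominant weights $\mu$ in one coset of $Y\cap Q$ in $Y$. Let $r$ be the rank of $Y$. The number of such $\mu$ with $\ell(n_\mu)\le L$ is asymptotic to a positive multiple of $L^r$. Only $O(L^{r-1})$ of them have $\mu-2\rho\notin Y^+$. Double cosets have bounded size, and the lengths within one differ by at most $2N$. Both density statements follow. ∎

## 8. Proof of Theorem C

**Lemma 6.** *Let $\mathcal O$ be an $\mathcal A$-algebra that is an integral domain in which $v+v^{-1}\ne0$. If $0\ne m\in\mathcal O\otimes_{\mathcal A}M$, then $Chm\ne0$ for some $h\in H$.*

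*Proof.* Put $\operatorname{rk}(w)=\ell(w)+\phi(w)$. Up to normalization, this is the usual rank function on twisted involutions [Hu]. By (9), $\operatorname{rk}(s\bullet w)=\operatorname{rk}(w)\pm2$, with the plus sign exactly when $sw>w$.

Call $w$ *leading* in $m$ if it has maximal rank among the indices occurring in $m$. If $w$ is leading in $m$ and $sw>w$, then $s\bullet w$ is leading in $T_sm$. Indeed, by (3) its coefficient is $[a_w]m$ times $1$ or $v+v^{-1}$, and no larger rank occurs. Using a chain (2), we may thus assume that some $n_\mu$ with $\mu\in Y^+$ is leading in $m$.

Write $\tau_\rho=w_0x$, so that $\ell(\tau_\rho)=N+\ell(x)$. We have $\ell(\tau_\rho n_\mu\tau_{-\rho})=\ell(n_\mu)+2\ell(\tau_\rho)$. So, starting from $n_\mu$, every step along a reduced word for $\tau_\rho$ is an ascent. Hence $T_{w_0}T_xm$ has a nonzero term of rank $\operatorname{rk}(n_\mu)+2\ell(\tau_\rho)$. For $g\in W_0\setminus\{w_0\}$, all terms of $T_gT_xm$ have smaller rank. Therefore $CT_xm\ne0$. ∎

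By (13), $\Psi$ restricts to an isomorphism $R\to M^{\rm sph}$ of $\mathcal A$-modules. Define
$$\iota:M\to\operatorname{Hom}_{\mathcal A}(H,R),\qquad\iota(m)(h)=\Psi^{-1}(Chm).$$
The target carries commuting actions of $H$, by right translation of the argument, and of $R$, by multiplication. The map $\iota$ is $H$-linear, and it is injective by Lemma 6.

*Existence.* It suffices to show that $\iota(M)$ is stable under $R$.

By (B2), each $Ch$ equals $C\Theta(z)$ for some $z\in\mathcal A[X]$. By (11) and (12), we then have $\iota(b(f))(h)=q^N\operatorname{Sym}(\psi(z)f)$. Hence
$$\chi\,\iota(b(f))=\iota(b(\chi f))\qquad(\chi\in R).$$
So $\iota(M')$ is stable under $R$, where $M'$ is the $H$-submodule generated by the image of $b$.

The submodule $M'$ contains every $a_{n_\mu}$ with $\mu\in Y^+$. Descending a chain (2) with the help of (3) and (6) shows that $(v-v^{-1})^{2N}M\subset M'$.

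Let $m\in M$ and $\chi\in R$. By the above, $p\,\chi\,\iota(m)=\iota(m')$ for some $m'\in M$ and some product $p$ of factors $v\pm1$. Choose $p$ with as few factors as possible.

Suppose that $p$ has a factor $p_0=v\pm1$. Then $Chm'\in p_0M$ for all $h\in H$. Lemma 6 applies to $\mathcal O=\mathcal A/(p_0)=\mathbb Z$, in which $v+v^{-1}=\mp2$. It gives $m'\in p_0M$. Cancelling $p_0$ contradicts the choice of $p$. So $p=1$, and $\iota(M)$ is stable under $R$.

This defines $\star$, and $b$ is $R$-linear for it. By (12), $\Psi$ is then $R$-linear as well. So (13) gives $\chi_\lambda\star A_{n_0}=\varepsilon(\lambda)A_{n_\lambda}$.

*Uniqueness.* Any action with the stated properties makes $\Psi$ an $R$-linear map. It therefore determines $Ch(\chi\star m)=\chi\star(Chm)$ for all $h\in H$. By Lemma 6, this determines $\chi\star m$.

*Assertion 1.* By (13), $\Psi$ intertwines the bar involution of $M$ with the coefficientwise bar involution of $R$. So $\iota(\bar m)(h)=\overline{\iota(m)(\bar h)}$. The assertion follows because $\chi_\lambda$ has integer coefficients.

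*Assertion 2.* Since $\Theta(z)$ is central, (12) gives $\iota(\Theta(z)m)=\psi(z)\iota(m)$.

*Assertion 3.* This follows from Theorem B, since $\star$ commutes with $E_x$.

*Assertion 4.* By the Pittie–Steinberg theorem [St], $\mathcal A[X]$ is free over $\mathcal A[X]^{W_0}$, with a basis $z_1,\dots,z_{|W_0|}$. By (B2) and (12), $\iota(m)$ is determined by its values at the elements $\Theta(z_j)$. So $M$ embeds $R$-linearly in $R^{|W_0|}$. Since $R$ is a noetherian domain, $M$ is finitely generated and torsion-free, of rank at most $|W_0|$. By assertion 3, the elements $A_{xn_0x^{-1}}$ with $x\in\mathcal B$ generate a free submodule of rank $|W_0|$. ∎
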